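\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{Topological Entropy of Endomorphisms \\ of Banach--Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be a continuous endomorphism of an arbitrary Banach--Lie group, and let $h(\phi)$ be the supremum of its topological entropies on compact invariant sets. We prove that either $h(\phi)=\infty$ or
\[
h(\phi)=\sup_T h(\phi|_T),
\]
where $T$ runs over the finite-dimensional invariant tori on which $\phi$ is ergodic. These tori commute with each other. This extends Patr\~ao's formula to infinite dimensions, by an argument that needs no structure theory. We also show that the supremum is always attained if and only if Lehmer's conjecture is true. For general Polish groups a finite entropy need not come from compact subgroups, but we prove that it does whenever there is a measure of maximal entropy.
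\end{abstract}

\noindent\textit{AMS 2020 subject classification}: Primary: 37B40, 22E65; Secondary: 37A35, 22D40, 11R06.

\noindent\textit{Key words:} Topological entropy, Banach--Lie groups, Zassenhaus neighborhood, Lehmer's conjecture.

\section{Introduction}

The entropy of an endomorphism $\phi$ of a torus is the logarithmic Mahler measure
\begin{equation}\label{mahler}
m(f)=\sum_{f(z)=0,\ |z|>1}\log|z|
\end{equation}
of the characteristic polynomial $f$ of its derivative (see \cite{bowen}). After partial results in \cite{ayala,cp1,cp2}, Patr\~ao proved in \cite{patrao} that finite-dimensional Lie groups have no other source of entropy: $h(\phi)=h(\phi|_{T(G_\phi)})$, where $G_\phi$ is the largest connected subgroup mapped onto itself and $T(G_\phi)$ is its maximal central torus. His proof goes through the solvable and nilpotent radicals, and its key step is that a power of the map induced modulo this torus has no Li--Yorke pairs.

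We ask whether this reduction to tori depends on finite dimension. We work with Banach--Lie groups, which include gauge and loop groups of finite regularity, unit groups of Banach algebras, and unitary groups with the norm topology. Such groups are in general not locally compact, so we use the definition of C\'anovas and Rodr\'iguez \cite{canovas},
\[
h(\phi)=\sup\{h(\phi|_K): K \text{ compact},\ \phi(K)\subset K\}.
\]
Equivalently, $h(\phi)$ is the supremum of $h_\mu(\phi)$ over the compactly supported invariant probability measures. In finite dimension it agrees with the entropy of \cite{patrao}, by the theorem proved there.

Two examples indicate what to expect. The group $C([0,1],S^1)$ is the product of the circle of constants and a Banach space. The map $\phi(u)=u^2$ has $h(\phi)=\log 2$, which is the entropy on the circle. Bowen's entropy for an invariant distance is infinite here, as it is for many linear operators (see \cite{brian}). Next, let $\phi$ be twice the backward shift on $\ell^2$. On the compact set $\{x:|x_n|\le 2^{-n}\}$ it is conjugate to the shift on $[-1,1]^{\mathbb N}$. So $h(\phi)=\infty$, although the group contains no nontrivial torus.

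Our main result, Theorem \ref{main}, says that there is no third possibility. For every continuous endomorphism $\phi$ of a Banach--Lie group $G$, either $h(\phi)=\infty$ or
\[
h(\phi)=h(\phi|_{T_\phi})=\sup_T h(\phi|_T).
\]
Here $T$ runs over the invariant tori on which $\phi$ is ergodic, and $T_\phi$ is the closure of their union. It is an abelian subgroup, and it is central in the identity component when $\phi$ is an automorphism. No assumption is made on the structure of $G$ or on the spectrum of the derivative.

In finite dimension a single torus carries the entropy. We show that this holds for all endomorphisms of finite entropy of all Banach--Lie groups if and only if Lehmer's conjecture is true (Theorem \ref{lehmer}). This is modeled on the theorem of Lind \cite{lind} relating Lehmer's problem to the compact infinite torus. We also examine what remains without a Lie structure. In any metrizable group, a finite entropy is carried by a compact subgroup exactly when there is a measure of maximal entropy (Theorem \ref{maximal}). There is, however, an automorphism of a Polish group whose entropy is finite and positive, but vanishes on every compact invariant subgroup (Proposition \ref{polish}).

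The proof has to overcome two difficulties. The first is that there is no Haar measure, Levi decomposition or Jordan decomposition to work with, and Li--Yorke pairs already occur for linear maps. We first move almost all the entropy of a high power $\phi^L$ into a neighborhood of the identity that does not depend on $L$. In that neighborhood iterated commutators contract, as in the lemma of Zassenhaus \cite{zassenhaus}, and finiteness of the entropy forces the relevant elements to commute. The second difficulty is to produce a compact finite-dimensional group. Taking logarithms along orbits gives finitely many vectors in the kernel of the exponential. We show that, after a correction by a coboundary, their iterates span a finite-dimensional space, since otherwise products of orbits would have unbounded entropy. For compact abelian groups, the growth of entropy under such products was studied by Berg \cite{berg1} and by Lindenstrauss, Meiri and Peres \cite{lmp}.

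We do not decide whether, in infinite dimension, an invariant measure with noncompact support can have entropy larger than $h(\phi)$.

Section \ref{prelim} fixes notation and gathers the facts we need. Section \ref{tori} treats ergodic tori and defines $T_\phi$. Section \ref{differences} moves entropy near the identity, and Section \ref{small} contains the main technical result. The theorems above are proved in Section \ref{entropy}.

\section{Preliminaries on Lie theory and entropy}\label{prelim}

Let $G$ be a real Banach--Lie group with identity component $G_0$ and Lie algebra $\g$, normed so that $\|[u,v]\|\le\|u\|\|v\|$. We use the following standard facts (see \cite[Chapter III]{bourbaki} and \cite{neeb}). A continuous endomorphism $\phi$ is analytic. Its derivative $A=d\phi_1$ is a bounded endomorphism of $\g$, with
\[
\phi(\exp v)=\exp(Av),\qquad A\,\Ad(x)=\Ad(\phi(x))\,A.
\]
We have $\Ad(\exp v)=e^{\ad v}$. A compact subgroup of $G$ is a finite-dimensional Lie subgroup. A \emph{torus} is a compact connected abelian subgroup, possibly trivial.

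Write $B_s$ for the open ball of radius $s$ in $\g$, and $[x,y]=xyx^{-1}y^{-1}$ for $x,y\in G$. Fix $0<r<\log 2$ such that $\exp$ is a diffeomorphism from $B_r$ onto an open set, with inverse $\log$. The analytic map $(u,v)\mapsto\log[\exp u,\exp v]$ vanishes when $u=0$ or $v=0$, so it is $O(\|u\|\|v\|)$ near the origin. We can therefore fix $0<\rho\le r/2$ such that
\begin{equation}\label{contraction}
\|\log[\exp u,\exp v]\|\le\tfrac12\|v\|\qquad(u,v\in B_\rho).
\end{equation}
Put $W=\exp B_\rho$. This neighborhood depends only on $G$, and it is closed under commutators.

\begin{lemma}\label{local}
Let $u,v\in B_\rho$, $x=\exp u$, $y=\exp v$, $z=[x,y]$ and $w=\log z$.
\begin{enumerate}
\item[(a)] If $p,q\in\g$ satisfy $\Ad(x)p=p+q$ and $\Ad(x)q=q$, then $[u,p]=q$.
\item[(b)] If $z$ commutes with $x$ and $y$, then $[u,v]=w$ and $[u,w]=[v,w]=0$.
\item[(c)] If $z$ commutes with $x$ and $y$, and $\phi(x),\phi(y)\in W$, then $\log\phi(z)=Aw$.
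\end{enumerate}
\end{lemma}
\begin{proof}
Since $\|\ad u\|<\log2$, we have $\ad u=\sum_{k\ge1}(-1)^{k-1}(\Ad(x)-I)^k/k$. This gives (a).

For (b), suppose first that $z=1$. Then $\Ad(x)v$ and $v$ lie in $B_r$ and have the same exponential, so they are equal, and $[u,v]=0$ by (a). In general, this case applied to the pairs $x,z$ and $y,z$ gives $[u,w]=[v,w]=0$. Hence $\exp(\Ad(x)v)=zy=\exp(v+w)$. Both vectors lie in $B_r$, so $\Ad(x)v=v+w$, and $[u,v]=w$ by (a).

For (c), let $u',v',w'$ be the logarithms of $\phi(x),\phi(y),\phi(z)$. Part (b) applies to them, so
\[
\Ad(\phi(y))u'=e^{\ad v'}u'=u'-w'.
\]
We also have $\Ad(\phi(x))Av=Av+Aw$ and $\Ad(\phi(x))Aw=Aw$, so $[u',Av]=Aw$ by (a). Since $[Av,Aw]=0$, it follows that
\[
\Ad(\phi(y))u'=e^{\ad(Av)}u'=u'-Aw.
\]
Thus $w'=Aw$.
\end{proof}

We turn to entropy. A set $K$ is called invariant if $\phi(K)\subset K$, and all measures on $G$ are compactly supported Borel probability measures. We have $h(\phi^L)=Lh(\phi)$, because a compact $\phi^L$-invariant set $K$ lies in the compact $\phi$-invariant set $K\cup\dots\cup\phi^{L-1}(K)$. The following is a special case of Theorem 19 of \cite{bowen}.

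\begin{proposition}\label{bundle}
Let $T$ be an invariant torus and $K$ a compact invariant set with $KT=K$. Then $h(\phi|_K)$ is the sum of $h(\phi|_T)$ and the entropy of the induced map on $K/T$.
\end{proposition}

Let $\sigma$ be an invertible measure-preserving map of a standard probability space, not necessarily ergodic. Its Pinsker algebra $\Pi$ is its largest factor of zero entropy. It contains the tail of every finite partition, and conditioning on it does not change entropy (see \cite{rokhlin}). Thus, for a finite partition $\mathcal P$,
\[
H\Big(\mathcal P\,\Big|\bigvee_{j\ge L}\sigma^j\mathcal P\Big)\le h(\sigma^L,\mathcal P)\le H(\mathcal P|\Pi),
\]
and martingale convergence gives
\begin{equation}\label{pinsker}
\lim_{L\to\infty}h(\sigma^L,\mathcal P)=H(\mathcal P|\Pi).
\end{equation}
Apply this both in the system and in a factor $\mathcal A$. It shows that an $\mathcal A$-measurable variable has the same conditional law given $\Pi$ as given the Pinsker algebra of $\mathcal A$. The next lemma goes back to Berg \cite{berg1,berg2}.

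\begin{lemma}\label{berg}
If factors $\mathcal A_1,\dots,\mathcal A_k$ satisfy $h(\sigma,\bigvee\mathcal A_i)=\sum h(\sigma,\mathcal A_i)<\infty$, then they are conditionally independent given $\Pi$.
\end{lemma}
\begin{proof}
Let $\mathcal P_i\subset\mathcal A_i$ be finite partitions, and let $\mathcal B_i$ be the factor of $\sigma^L$ generated by $\mathcal P_i$. Subadditivity of relative entropy gives
\[
h\big(\sigma^L,\textstyle\bigvee\mathcal A_i\big)-h\big(\sigma^L,\bigvee\mathcal B_i\big)\le\sum\big(h(\sigma^L,\mathcal A_i)-h(\sigma^L,\mathcal B_i)\big).
\]
Hence $h(\sigma^L,\bigvee\mathcal P_i)\ge\sum h(\sigma^L,\mathcal P_i)$. By \eqref{pinsker}, $H(\bigvee\mathcal P_i|\Pi)\ge\sum H(\mathcal P_i|\Pi)$, which means that the $\mathcal P_i$ are conditionally independent.
\end{proof}

\section{Ergodic tori}\label{tori}

Here we construct the subgroup $T_\phi$. An invariant torus $T$ with Lie algebra $\ft$ is called \emph{ergodic} if no eigenvalue of $A|_\ft$ is zero or a root of unity. In that case $\phi(T)=T$.

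\begin{lemma}\label{ergodic-part}
Every invariant torus contains an ergodic torus with the same entropy.
\end{lemma}
\begin{proof}
Remove from the characteristic polynomial of $A|_\ft$ its cyclotomic factors and its power of the variable, and call the result $f$. The kernel of $f(A|_\ft)$ is a rational subspace of $\ft$, on which $A$ has characteristic polynomial $f$. By \eqref{mahler}, the corresponding subtorus is as required.
\end{proof}

The next result shows that ergodic tori are central, up to the failure of $\phi$ to be onto.

\begin{proposition}\label{central}
An ergodic torus $T$ commutes with $\phi^n(G_0)$ for some $n$.
\end{proposition}
\begin{proof}
If $\exp v=1$, then $e^{\ad v}=I$, so the spectrum of $\ad v$ is a finite subset of $2\pi i\mathbb Z$. As the zeros of $e^z-1$ are simple, the holomorphic functional calculus shows that $\ad v$ is annihilated by a polynomial with simple roots. Apply this to a basis of $\ft$ made of such vectors. We obtain a decomposition $\g_{\mathbb C}=\bigoplus_{\chi\in\Delta}\g_\chi$, where $\Delta$ is a finite set of characters of $T$ and $T$ acts on $\g_\chi$ by $\chi$.

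Let $n=|\Delta|$, and let $v\in\g_\chi$ satisfy $A^nv\ne0$. For $0\le j\le n$ and $t\in T$ we have $\Ad(\phi^j(t))A^jv=\chi(t)A^jv$. So there is $\chi_j\in\Delta$ with $\chi_j\circ\phi^j=\chi$. Two of these coincide, say $\chi_i=\chi_j$ with $i<j$, and then $\chi\circ\phi^{j-i}=\chi$. Since $T$ is ergodic, $\chi$ is trivial. As $\phi^n(T)=T$, we conclude that $\Ad(T)$ fixes $A^n\g$ pointwise. The group $\phi^n(G_0)$ is generated by $\exp(A^n\g)$, so it commutes with $T$.
\end{proof}

\begin{corollary}\label{directed}
Any two ergodic tori commute, and their product is an ergodic torus. A torus which is ergodic for $\phi^L$ is contained in one which is ergodic for $\phi$.
\end{corollary}
\begin{proof}
An ergodic torus lies in $\phi^n(G_0)$ for all $n$, so two of them commute. The Lie algebra of their product is the sum of their Lie algebras, so no new eigenvalue appears.

If $T$ is ergodic for $\phi^L$, then so is each $\phi^i(T)$. Hence so is the product $T\phi(T)\cdots\phi^{L-1}(T)$. This product is $\phi$-invariant, and therefore ergodic for $\phi$.
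\end{proof}

We denote by $T_\phi$ the closure of the union of all ergodic tori. It is a connected abelian invariant subgroup. By Proposition \ref{central}, it is central in $G_0$ whenever $\phi(G_0)$ is dense in $G_0$.

\section{Difference sets}\label{differences}

In this section $G$ may be any metrizable group, and $h(\phi)<\infty$. We show that most of the entropy of a high power of $\phi$ can be found near the identity, on sets of the following kind. A compact set $S$ with $1\in S=\phi(S)$ is a \emph{cpe set} if, for every $k\ge1$, the only topological factor of zero entropy of $(S^k,\phi\times\dots\times\phi)$ is a point. The name refers to Blanchard's completely positive entropy \cite{blanchard}.

A $G$-valued random variable $X$ on an invertible system $(\Omega,\sigma)$ is \emph{stationary} if its range is relatively compact and $X\circ\sigma=\phi(X)$. Its law $\mu$ is then invariant, and the factor it generates has entropy $h(X)=h_\mu(\phi)$. Every invariant measure arises in this way, from its natural extension. Products and inverses of stationary variables are stationary.

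Take the relatively independent self-joining of the natural extension over a factor $\mathcal F$, and let $X,X'$ be the two copies of the variable. Then
\[
2h(X)-h(\mathcal F)=h(X,X')\le h(X)+h(X^{-1}X'),
\]
so that
\begin{equation}\label{difference}
h(X^{-1}X')\ge h(X)-h(\mathcal F).
\end{equation}
When $\mathcal F$ is the Pinsker algebra, this is the joining used by Glasner \cite{glasner} to describe entropy pairs. In that case we write $\mu_\omega$ for the conditional laws of $X$, and we call the support $S(\mu)$ of the law of $X^{-1}X'$ the \emph{difference set} of $\mu$.

\begin{proposition}\label{cpe}
The set $S(\mu)$ is a cpe set, and $h(\phi|_{S(\mu)})\ge h_\mu(\phi)$.
\end{proposition}
\begin{proof}
The inequality follows from \eqref{difference}. The set $S=S(\mu)$ is the compact support of an invariant measure, so $\phi(S)=S$. For almost every $\omega$ it contains $x^{-1}x'$ for all $x,x'\in\supp\mu_\omega$. In particular $1\in S$.

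Take $k$ independent copies $(X_i,X_i')$ of the joining, and let $\Pi$ be the Pinsker algebra of the product system. The entropies of the $2k$ variables add, so they are conditionally independent given $\Pi$ by Lemma \ref{berg}. By the remark after \eqref{pinsker}, $X_i$ and $X_i'$ have the same conditional law $\mu_{\omega_i}$.

Let $F$ be a factor map from $S^k$ onto a system of zero entropy. The variable $F(X_1^{-1}X_1',\dots,X_k^{-1}X_k')$ is $\Pi$-measurable. Hence, almost surely, the continuous function $F(x_1^{-1}x_1',\dots,x_k^{-1}x_k')$ is constant on the support of $\prod_i(\mu_{\omega_i}\times\mu_{\omega_i})$. This support contains points with $x_i=x_i'$ for all $i$, so the constant is $F(1,\dots,1)$. Thus $F=F(1,\dots,1)$ almost everywhere for a measure whose support is $S^k$, and $F$ is constant.
\end{proof}

To get small sets, we condition on the position of the orbit only once every $L$ steps. The entropy lost per period is then bounded independently of $L$.

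\begin{proposition}\label{localize}
Let $\mu$ be an invariant measure and $W$ a neighborhood of $1$. There is a constant $C$ such that, for every $L\ge1$, the endomorphism $\phi^L$ has a cpe set $S_L\subset W$ with
\[
h(\phi^L|_{S_L})\ge Lh_\mu(\phi)-C.
\]
\end{proposition}
\begin{proof}
Choose a closed neighborhood $U$ of $1$ with $U^{-1}U\subset W$. Choose a finite Borel partition $\mathcal P$ of $\supp\mu$ with $P^{-1}P\subset U$ for all $P\in\mathcal P$, and put $C=\log|\mathcal P|$. In the natural extension of $(\mu,\phi^L)$, let $\mathcal F$ be the factor generated by $\mathcal P$. Its entropy is at most $C$.

In the relatively independent joining over $\mathcal F$, the variables $X$ and $X'$ lie in the same member of $\mathcal P$ almost surely. So the law $\nu$ of $X^{-1}X'$ is a $\phi^L$-invariant measure supported in $U$, and $h_\nu(\phi^L)\ge Lh_\mu(\phi)-C$ by \eqref{difference}. Let $S_L$ be the difference set of $\nu$ for $\phi^L$. It lies in $U^{-1}U$, and Proposition \ref{cpe} gives the remaining assertions.
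\end{proof}

\section{Small sets}\label{small}

We return to a Banach--Lie group $G$ and the neighborhood $W$ of Section \ref{prelim}, and we assume $h(\phi)<\infty$ throughout. The goal is to prove that a cpe set contained in $W$ lies in a torus. We begin by excluding entropy of linear origin.

\begin{lemma}\label{linear}
Let $T$ be an invariant torus with Lie algebra $\ft$. Let $\fa\subset\g$ be a closed $A$-invariant subspace with $\ft\subset\fa$ and $[\ft,\fa]=0$. Then the operator $\bar A$ induced on $\fa/\ft$ has zero entropy on every compact invariant set. In particular, this holds for $A$ on $\g$.
\end{lemma}
\begin{proof}
Suppose a compact invariant set $K\subset\fa/\ft$ has positive entropy. There are $a,\delta>0$ such that, for infinitely many $n$, it contains an $(n,\delta)$-separated set $E_n$ with $|E_n|\ge e^{an}$. Put $\varepsilon=\delta/(4\operatorname{diam}K)\le1/4$. For $m\ge1$ and $\eta>0$, consider the compact invariant set
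\[
K_m=\eta\,(K+\varepsilon K+\dots+\varepsilon^{m-1}K).
\]
Suppose two $m$-tuples from $E_n$ first differ at the index $i$. Then at some time before $n$ the orbits of the corresponding sums are at distance at least
\[
\eta\,(\varepsilon^i\delta-2\varepsilon^{i+1}\operatorname{diam}K)=\eta\,\varepsilon^i\delta/2.
\]
Hence $h(\bar A|_{K_m})\ge ma$.

Since $\ft$ is finite-dimensional, there is a continuous linear section $s:\fa/\ft\to\fa$. For $\eta$ small, the map $(v,t)\mapsto\exp(sv)\,t$ is injective on $K_m\times T$. Indeed, if $\exp(sv)T=\exp(sv')T$, then $\exp(-sv')\exp(sv)$ is an element of $T$ near $1$. It equals $\exp w$ with $w\in\ft$ small. So $\exp(sv)=\exp(sv'+w)$, which gives $sv=sv'+w$ and $v=v'$.

The image of this map is compact. Since $Asv-s\bar Av\in\ft$, it is $\phi$-invariant and has $K_m$ as a factor. Therefore $h(\phi)\ge ma$ for every $m$, a contradiction.
\end{proof}

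We now apply this lemma to iterated commutators.

\begin{proposition}\label{commute}
The elements of a cpe set $S\subset W$ commute with each other.
\end{proposition}
\begin{proof}
Define $c_k:S^k\to W$ by $c_1(x_1)=x_1$ and
\[
c_{k+1}(x_1,\dots,x_{k+1})=[x_{k+1},c_k(x_1,\dots,x_k)].
\]
These maps are continuous and commute with $\phi$. Suppose that
\begin{equation}\label{equivariant}
\log\phi(z)=A\log z\qquad\text{for all }z\in c_k(S^k).
\end{equation}
Then $\log\circ\,c_k$ is a factor map from $S^k$ onto a compact $A$-invariant subset of $\g$. This factor has zero entropy by Lemma \ref{linear}. Since $S$ is a cpe set, it follows that $c_k\equiv1$.

By \eqref{contraction}, $\|\log c_k\|\le2^{1-k}\rho$. For $k$ large, $A\log z$ therefore lies in $B_r$ for all $z\in c_k(S^k)$. Then \eqref{equivariant} holds, and $c_k\equiv1$.

Now assume $c_{k+1}\equiv1$ with $k\ge2$. Each $z=[x_k,c_{k-1}(x_1,\dots,x_{k-1})]$ commutes with $S$, hence with both entries of this commutator. These entries and their images under $\phi$ lie in $W$. Lemma \ref{local}(c) gives \eqref{equivariant}, so $c_k\equiv1$. By descending induction, $c_2\equiv1$.
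\end{proof}

We can now prove the main technical result.

\begin{theorem}\label{technical}
If $h(\phi)<\infty$, then every cpe set $S\subset W$ is contained in an invariant torus.
\end{theorem}
\begin{proof}
\emph{Step 1: an abelian subalgebra.} Let $x,y\in S$ and $j\ge0$, and write $y=\phi^j(y_0)$ with $y_0\in S$. By Proposition \ref{commute} and Lemma \ref{local}(b), $\Ad(y_0)$ fixes $\log x$. Hence $\Ad(y)$ fixes $A^j\log x$, and $[\log y,A^j\log x]=0$ by Lemma \ref{local}(a). Applying powers of $A$, we see that the closed span $\fa$ of all the vectors $A^j\log x$ is an abelian $A$-invariant subalgebra.

On $\fa$ the exponential is a homomorphism. Its kernel $\Lambda$ is $A$-invariant, and distinct points of $\Lambda$ are at distance at least $r$. The continuous map
\[
\lambda(x)=A\log x-\log\phi(x)
\]
sends $S$ into $\Lambda$. So it is locally constant and takes finitely many values.

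\emph{Step 2: correcting the logarithm.} Let $V\subset\fa$ be the rational span of the vectors $A^j\lambda(x)$. Every element of $V$ has a positive integer multiple in $\Lambda$. With $t$ acting as $A$, the space $V$ is a finitely generated $\mathbb Q[t]$-module, so it is the direct sum of its torsion submodule $V_0$ and a free module. Thus
\begin{equation}\label{splitting}
V=V_0\oplus U\oplus AU\oplus A^2U\oplus\cdots,
\end{equation}
where $V_0$ and $U$ are finite-dimensional over $\mathbb Q$, $AV_0\subset V_0$, and each $A^i$ is injective on $U$.

Write $\lambda=\tau+\sum_{i=0}^pA^ia_i$, with $\tau:S\to V_0$ and $a_i:S\to U$. Put
\[
b=\sum_{i=0}^pa_i\circ\phi^i,\qquad
\kappa=\sum_{i=1}^p\sum_{j=0}^{i-1}A^{i-1-j}a_i\circ\phi^j,\qquad
\xi=\log-\kappa.
\]
The maps $b$ and $\kappa$ are locally constant and vanish at $1$. Telescoping gives $A\kappa-\kappa\circ\phi=\sum_iA^ia_i-b$, and hence
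\begin{equation}\label{cocycle}
A\xi-\xi\circ\phi=\tau+b.
\end{equation}
Choose an integer $q\ge1$ with $q\kappa(S)\subset\Lambda$. Then $\exp(q\xi(x))=x^q$ for $x\in S$.

\emph{Step 3: the map $b$ vanishes.} Let $N_n$ be the number of distinct words $(b(x),\dots,b(\phi^{n-1}x))$ with $x\in S$. Since $b(S)$ is finite, there is an integer $k$ so large that $(u_1,\dots,u_m)\mapsto\sum_ik^iu_i$ is injective on $b(S)^m$ for every $m$. Fix $m$. For $\mathbf x=(x_1,\dots,x_m)\in S^m$, set
\[
\eta(\mathbf x)=q\sum_{i=1}^mk^i\xi(x_i),\qquad
y(\mathbf x)=\exp\eta(\mathbf x)=\prod_{i=1}^mx_i^{qk^i}.
\]
The map $y$ commutes with $\phi$. So $Y=y(S^m)$ is compact and invariant, and
\[
\gamma_n(\mathbf x)=A^n\eta(\mathbf x)-\eta(\phi^n\mathbf x)
\]
belongs to $\Lambda$. We count the values of $\gamma_n$ in two ways. By \eqref{cocycle},
\[
\gamma_n(\mathbf x)\equiv q\sum_{j=0}^{n-1}A^{n-1-j}\sum_{i=1}^mk^ib(\phi^jx_i)\pmod{V_0}.
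\]
By \eqref{splitting} and the choice of $k$, this vector determines $b(\phi^jx_i)$ for all $i$ and all $j<n$. So $\gamma_n$ takes at least $N_n^m$ values.

For an upper bound, choose $\varepsilon>0$ with $\varepsilon\max(\|A\|,2)<r$. Let $\mathcal U$ be a finite open cover of $Y$ by sets $O$ with $O^{-1}O\subset\exp B_\varepsilon$. Let $M_n$ be the least size of a subcover of $\mathcal U_n=\bigvee_{j=0}^n\phi^{-j}\mathcal U$. Cover the compact set $\eta(S^m)$ by $C$ sets of diameter less than $\varepsilon$.

Suppose that $y(\mathbf x)$ and $y(\mathbf x')$ lie in a common member of $\mathcal U_n$, and that both $v=\eta(\mathbf x)-\eta(\mathbf x')$ and $\eta(\phi^n\mathbf x)-\eta(\phi^n\mathbf x')$ lie in $B_\varepsilon$. Then $\exp(A^jv)\in\exp B_\varepsilon$ for $0\le j\le n$. If $j<n$ and $A^jv\in B_\varepsilon$, then $A^{j+1}v$ lies in $B_r$, where $\exp$ is injective, so it too lies in $B_\varepsilon$. By induction $A^nv\in B_\varepsilon$. Thus $\|\gamma_n(\mathbf x)-\gamma_n(\mathbf x')\|<2\varepsilon<r$, and these two points of $\Lambda$ coincide. We conclude that
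\[
N_n^m\le C^2M_n,\qquad\text{so}\qquad m\lim_{n\to\infty}\frac1n\log N_n\le h(\phi|_Y)\le h(\phi).
\]
As $m$ is arbitrary, the factor of $S$ given by $x\mapsto(b(\phi^jx))_{j\ge0}$ has zero entropy. It is therefore a point, and $b\equiv b(1)=0$.

\emph{Step 4: the torus.} Let $\ft$ be the real span of $V_0$. It is finite-dimensional, $A$-invariant and spanned by elements of $\Lambda$. Hence $T=\exp\ft$ is an invariant torus with Lie algebra $\ft$.

By \eqref{cocycle} and Step 3, $x\mapsto\xi(x)+\ft$ is a factor map from $S$ onto a compact invariant subset of $\fa/\ft$. By Lemma \ref{linear} this factor has zero entropy, so it is a point. Since $\xi(1)=0$, we get $\xi(S)\subset\ft$. Therefore $xT=\exp(\kappa(x))T$ for $x\in S$, and the image of $S$ in $G/T$ is finite. This image is again a factor of zero entropy, so it is a point. Since $1\in S$, we obtain $S\subset T$.
\end{proof}

\section{Topological entropy}\label{entropy}

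We now put the previous sections together and prove the results announced in the introduction.

\begin{theorem}\label{main}
Let $\phi$ be a continuous endomorphism of a Banach--Lie group $G$. Then either $h(\phi)=\infty$ or
\[
h(\phi)=h(\phi|_{T_\phi})=\sup\{h(\phi|_T): T\text{ is an ergodic torus}\}.
\]
If $h(\phi)<\infty$, then the image in $G/T_\phi$ of every compact invariant subset of $G$ has zero entropy.
\end{theorem}
\begin{proof}
Assume $h(\phi)<\infty$, and let $s$ be the supremum. Clearly $s\le h(\phi|_{T_\phi})\le h(\phi)$.

Let $\mu$ be an invariant measure, and take $C$ and $S_L\subset W$ from Proposition \ref{localize}. The neighborhood $W$ does not depend on the endomorphism, and $h(\phi^L)<\infty$. So Theorem \ref{technical} places $S_L$ in a $\phi^L$-invariant torus. By Lemma \ref{ergodic-part} and Corollary \ref{directed}, there is a torus $T$, ergodic for $\phi$, with $h(\phi^L|_T)\ge h(\phi^L|_{S_L})$. Hence
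\[
Lh_\mu(\phi)-C\le h(\phi^L|_{S_L})\le Lh(\phi|_T)\le Ls.
\]
Dividing by $L$ and letting $L\to\infty$ gives $h_\mu(\phi)\le s$. Thus $h(\phi)\le s$.

Finally, let $K$ be compact and invariant, and let $T$ be an ergodic torus. The image of $K$ in $G/T_\phi$ is a factor of $KT/T$. By Proposition \ref{bundle}, its entropy is at most $h(\phi)-h(\phi|_T)$, which can be made arbitrarily small.
\end{proof}

For automorphisms, Proposition \ref{central} gives the following form of the theorem.

\begin{corollary}
Suppose the center of $G_0$ has a largest torus $T(G)$. Then the entropy of a continuous automorphism $\phi$ of $G$ is either infinite or equal to $h(\phi|_{T(G)})$. If $\dim T(G)\le1$, it is zero or infinite.
\end{corollary}

For instance, every continuous automorphism of the unitary group of a Hilbert space, with the norm topology, has entropy $0$ or $\infty$. For $G=C^k(M,H)$, with $k<\infty$, $M$ a compact connected manifold and $H$ a connected finite-dimensional Lie group, $T(G)$ consists of the constant maps into the maximal central torus of $H$.

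We next ask when the entropy is attained. The answer needs no Lie structure. The proof adapts the convolution argument that Berg \cite{berg1} used on compact groups.

\begin{theorem}\label{maximal}
Let $\phi$ be a continuous endomorphism of a metrizable group, with $h(\phi)<\infty$. There is a compactly supported invariant measure $\mu$ with $h_\mu(\phi)=h(\phi)$ if and only if there is a compact invariant subgroup $N$ with $h(\phi|_N)=h(\phi)$.
\end{theorem}
\begin{proof}
Given $N$, the endomorphism is onto on $\bigcap_n\phi^n(N)$ and has the same entropy there. The Haar measure of this subgroup has maximal entropy (see \cite{bowen}).

Conversely, let $X$ and $Y$ be stationary variables of law $\mu$ that generate independent factors, and put $Z=XY^{-1}$. Then
\[
h(Z,Y)=h(X,Y)=2h(\phi)\ge h(Z)+h(Y),
\]
so equality holds. Condition on the Pinsker algebra of the product system. By Lemma \ref{berg}, $Y$ is conditionally independent of $X$, and also of $Z$. The conditional laws of $X$ and $Y$ are $\mu_\omega$ and $\mu_{\omega'}$, with $\omega$ and $\omega'$ independent.

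Given in addition $Y=y$, the law of $Z$ is the translate $\mu_\omega y^{-1}$. This translate is therefore the same for $\mu_{\omega'}$-almost every $y$. In other words, $\mu_\omega y^{-1}y'=\mu_\omega$ for $\mu_{\omega'}\times\mu_{\omega'}$-almost every $(y,y')$.

By Fubini's theorem, for almost every $\omega$ the closed subgroup $\{g:\mu_\omega g=\mu_\omega\}$ contains $S(\mu)$. It is compact, because it lies in $(\supp\mu)^{-1}\supp\mu$. Hence the closed subgroup $N$ generated by $S(\mu)$ is compact and invariant. By Proposition \ref{cpe}, $h(\phi|_N)\ge h_\mu(\phi)$.
\end{proof}

Lehmer's conjecture asserts that the positive values of $m(f)$, for monic $f\in\mathbb Z[t]$, are bounded away from zero. It decides whether a single torus always suffices in Theorem \ref{main}.

\begin{theorem}\label{lehmer}
Consider all continuous endomorphisms $\phi$ of Banach--Lie groups with $h(\phi)<\infty$. The following are equivalent.
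\begin{enumerate}
\item[(a)] Lehmer's conjecture is true.
\item[(b)] $T_\phi$ is always a finite-dimensional torus.
\item[(c)] There is always a compactly supported measure of maximal entropy.
\item[(d)] Some positive real number is not of the form $h(\phi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a), with lower bound $c>0$. Let $T\subsetneq T'$ be ergodic tori. The characteristic polynomial of the map induced on $T'/T$ is nonconstant, and none of its roots is zero or a root of unity. By Kronecker's theorem its Mahler measure is positive, so $h(\phi|_{T'})\ge h(\phi|_T)+c$. Chains of ergodic tori thus have bounded length. By Corollary \ref{directed} there is a largest ergodic torus, and (b) follows.

By Theorems \ref{main} and \ref{maximal}, (b) implies (c). If (c) holds, Theorem \ref{maximal} gives a compact subgroup carrying the entropy. It is finite-dimensional, so Theorem \ref{main} applied to it shows that $h(\phi)=m(f)$ for some integer polynomial $f$. There are only countably many such numbers, so (d) holds.

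Now suppose (a) fails, and let $s>0$. As in \cite{lind}, choose monic irreducible $f_j\in\mathbb Z[t]$, with repetitions allowed, such that $0<m(f_j)<\log2$ and $\sum_jm(f_j)=s$. Then $f_j(0)=\pm1$. So the companion matrix $A_j$ lies in $\mathrm{GL}(d_j,\mathbb Z)$, where $d_j=\deg f_j$, and its eigenvalues are distinct and have modulus between $1/2$ and $2$. Give $\mathbb R^{d_j}$ a Euclidean norm for which $\|A_j^{\pm1}\|\le2$, scaled so that nonzero integer vectors have norm at least $1$.

Let $E$ be the Hilbert sum of these spaces. The algebraic direct sum $\Lambda=\bigoplus_j\mathbb Z^{d_j}$ is discrete in $E$, so $G=E/\Lambda$ is a Banach--Lie group, and the $A_j$ induce an automorphism $\phi$ of $G$. This group contains every finite product of the tori $\mathbb R^{d_j}/\mathbb Z^{d_j}$, and it injects continuously and equivariantly into their full product. Hence $h(\phi)=\sum_jm(f_j)=s$, and (d) fails.
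\end{proof}

We end by showing that Theorem \ref{main} does use the Lie structure. The topology in the example is defined by a submeasure, as for the Polishable ideals of \cite{solecki}.

\begin{proposition}\label{polish}
There is a continuous automorphism $\phi$ of an abelian Polish group such that $0<h(\phi)\le\log2$, while $h(\phi|_N)=0$ for every compact invariant subgroup $N$.
\end{proposition}
\begin{proof}
Put $q_1=1$, $p_j=4^jq_j$ and $q_{j+1}=2p_j$. Let $K\subset\mathbb F_2^{\mathbb Z}$ consist of the sequences which, for each $j$, vanish on some translate of $Z_j=[-q_j,0)+p_j\mathbb Z$. This is a subshift. The sets $Z_j$ together occupy at most $n\sum_jq_j/p_j=n/3$ places of $[0,n)$, so $K$ has positive entropy.

For a finite set $F\subset\mathbb Z$, let $\nu(F)$ be the least number of elements of $K$ whose supports cover $F$. Put $c_n=\nu([-n,n])$. Every interval of length $q_{j+1}$ contains an interval of length $q_j$ on which a given element of $K$ vanishes. By induction, $k$ supports cannot cover an interval of length $q_{k+1}$. Hence $c_n\to\infty$. Define
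\[
\nu_n(x)=\frac{\nu(\supp x\cap[-n,n])}{c_n},\qquad
G=\{x\in\mathbb F_2^{\mathbb Z}:\nu_n(x)\to0\},
\]
and give $G$ the group norm $\|x\|=\sup_n\nu_n(x)$.

Convergence in norm implies convergence of each coordinate, and each $\nu_n$ depends on finitely many coordinates. It follows that $G$ is complete. The finitely supported sequences are dense, so $G$ is Polish. Since $c_{n+1}\le c_n+2\le3c_n$, the shift $\phi$ preserves $G$, as does its inverse, and $\|\phi^{\pm1}x\|\le3\|x\|$.

For $x,x'\in K$ we have $\nu_n(x-x')\le2/c_n$. So $K\subset G$, and on $K$ the norm topology is the product topology. Thus $h(\phi)>0$. The continuous inclusion of $G$ in $\mathbb F_2^{\mathbb Z}$ gives $h(\phi)\le\log2$.

If $N$ is a compact invariant subgroup of $G$, then $N'=\bigcap_n\phi^n(N)$ is a closed shift-invariant subgroup of $\mathbb F_2^{\mathbb Z}$ with the same entropy. It is proper, because the constant sequence $1$ is not in $G$. By duality, its elements satisfy a common nontrivial linear recurrence. So $N'$ is finite and $h(\phi|_N)=0$.
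\end{proof}

\end{document}
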